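\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{adjustbox}
\usepackage{tikz-cd}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Mone}{\mathcal{M}_1}
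\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\restrict}{\upharpoonright}

\title[Generic supercompactness and the filter game]{Generic supercompactness and the $P_\kappa(\lambda)$-filter game of length $\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E55, 03E35, 03E45}

\begin{document}

\begin{abstract}
Benhamou and Gitman placed the existence of a winning strategy for the judge in the filter game $G_\omega(\kappa,\lambda,\theta)$ between two forms of generic supercompactness, and left open the problem of finding an exact equivalent. We give one in $\ZFC$: the judge has a winning strategy if and only if there is a generic $H_\theta$-ultrafilter whose ultrapower is well-founded, as witnessed by a norm all of whose $\lambda$-sized pieces lie in $V$. We then show that neither of their two conditions is exact. Generic $\lambda$-supercompactness with weak amenability for sets gives the judge a winning strategy if some bounded subset of $\kappa$ has no sharp. In every other case it persists to a model with the same $H_{\lambda^+}$ in which the \emph{challenger} has a winning strategy. Relative to a supercompact cardinal, the challenger can win even if there is a fully iterable generic $V$-ultrafilter. These results answer four questions of Benhamou and Gitman.
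\end{abstract}

\maketitle

\section{Introduction}

Many large cardinals can be described by how well ultrafilters on small models of set theory extend to larger models. Holy and Schlicht \cite{HS} turned this extension problem into a game. Nielsen and Welch \cite{NW} related its winning strategies to virtual large cardinals, and Foreman, Magidor and Zeman \cite{FMZ} used such strategies to build precipitous ideals. Benhamou and Gitman \cite{BG} carried the theory over to $P_\kappa(\lambda)$, where supercompactness takes the place of measurability, and their work on ideals was continued by Benhamou and Weltsch \cite{BW}. Our subject is the two-cardinal game of length $\omega$. The terms in its definition are recalled in Section~\ref{sec:prelim}.

\begin{definition}[\cite{BG}]
Let $\kappa$ be inaccessible and let $\kappa\leq\lambda<\theta$ be regular cardinals with $\lambda^{<\kappa}=\lambda$. In round $n<\omega$, the \emph{challenger} plays a basic $(\kappa,\lambda)$-model $M_n\prec H_\theta$ which has all earlier moves as elements, and the \emph{judge} replies with an $M_n$-ultrafilter $U_n$ extending her earlier moves. She loses if she cannot reply. Otherwise put $M=\bigcup_n M_n$ and $U=\bigcup_n U_n$. Then she wins
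\begin{enumerate}
\item the game $wG_\omega(\kappa,\lambda,\theta)$, with no further requirement;
\item the game $G_\omega(\kappa,\lambda,\theta)$, if the ultrapower of $M$ by $U$ is well-founded;
\item the game $sG_\omega(\kappa,\lambda,\theta)$, if any countably many members of $U$ have a common element.
\end{enumerate}
In the starred games $(w/s)G^*_\omega(\kappa,\lambda,\theta)$ she may play weak $M_n$-ultrafilters.
\end{definition}

Games of other lengths are defined similarly, and $\theta$ is omitted when the models need not be elementary in $H_\theta$. For several of these games, \cite{BG} determines exactly when the judge has a winning strategy:
\begin{itemize}
\item in $G_1(\kappa,\lambda)$, when $\kappa$ is nearly $\lambda$-supercompact;
\item in $wG_\omega(\kappa,\lambda)$, when some forcing adds a weakly amenable $V$-ultrafilter;
\item in $G_\delta(\kappa,\lambda)$, for regular uncountable $\delta\leq\lambda$, when some $\delta$-closed forcing adds one.
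\end{itemize}
For $G_\omega$ and $sG_\omega$ only one-way implications were obtained. Call $j:M\to N$ a \emph{$\lambda$-embedding} if it is elementary, $N$ is transitive, $\crit(j)=\kappa$, $j(\kappa)>\lambda$ and $j[\lambda]\in N$. We abbreviate ``weak amenability'' by wa.

\begin{theorem}[{Benhamou--Gitman \cite[Theorem 1.5 and \S5]{BG}}]\label{th:BG}$\,$
\begin{enumerate}
\item A winning strategy for the judge in $G_\omega(\kappa,\lambda,\theta)$ yields, in a set-forcing extension, a weakly amenable $H_\theta$-ultrafilter whose ultrapower is well-founded.
\item A $\lambda$-embedding $j:H_\theta\to N$ in a set-forcing extension, with $N\subseteq V$, yields a winning strategy for the judge in $G_\omega(\kappa,\lambda,\theta)$.
\item A winning strategy for the judge in $sG_\omega(\kappa,\lambda)$ makes $\kappa$ generically $\lambda$-supercompact with wa and $\omega_1$-iterability.
\end{enumerate}
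\end{theorem}

The one-cardinal forms of these results appear in \cite[\S4]{NW}, partly in joint work with Schindler. Benhamou and Gitman left open how to turn (1) and (2) into an equivalence, and asked about the converses of (1) and (3). We find an equivalence and show that none of the three implications reverses.

\subsection*{An exact equivalence}
What matters is whether $V$ can see small pieces of some witness to the well-foundedness of the target model.

\begin{theorem*}
The judge has a winning strategy in $G_\omega(\kappa,\lambda,\theta)$ if and only if some set-forcing extension contains a $\lambda$-embedding $j:H_\theta\to N$ and a strictly increasing map $e:\Ord\cap N\to\Ord$ such that $e\circ s\in V$ for every $s:\lambda\to\Ord$ in $N$.
\end{theorem*}

This is Theorem~\ref{th:exact}. It implies parts (1) and (2) of Theorem~\ref{th:BG}, and it has a version for the game $G^*_\omega(\kappa,\lambda,\theta)$. We use it to show that the hypothesis of (2) is not necessary (Theorem~\ref{th:target}). We also identify the game that corresponds exactly to the conclusion of (1) (Proposition~\ref{prop:named}), and answer negatively the equiconsistency problem \cite[Question 9.5]{BG} (Proposition~\ref{prop:con}).

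\subsection*{Sharps}
When the conclusion of Theorem~\ref{th:BG}(1) holds for all $\theta$, the cardinal $\kappa$ is called generically $\lambda$-supercompact with wa \emph{for sets}. Question 9.4 of \cite{BG} asks whether the judge then wins every game $G_\omega(\kappa,\lambda,\theta)$. This was known under $V=L$ \cite{NW}. In general there is a dichotomy (Theorem~\ref{th:dichotomy}).

\begin{theorem*}
Let $\kappa$ be generically $\lambda$-supercompact with wa for sets.
\begin{enumerate}
\item If some bounded subset of $\kappa$ has no sharp, then $\lambda=\kappa$ and the judge has a winning strategy in every game $G_\omega(\kappa,\lambda,\theta)$.
\item Otherwise there is a model of $\ZFC$ with the same $H_{\lambda^+}$ in which $\kappa$ is still generically $\lambda$-supercompact with wa for sets, but the challenger has a winning strategy in every game $G_\omega(\kappa,\lambda,\theta)$. In this model $\kappa$ is not generically $\lambda$-supercompact with wa.
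\end{enumerate}
\end{theorem*}

So the answer is negative, and the counterexample is obtained from the optimal hypothesis. For $\lambda>\kappa$ it needs nothing beyond the hypothesis of the question. The last clause gives the separation requested in \cite[Question 9.2]{BG} for every $\lambda$. For $\lambda=\kappa$ that separation can already be seen in $L$, by \cite{NW}.

\subsection*{Iterability}
One might hope to recover a strategy from a well-founded ultrapower of the whole universe. Question 9.6 of \cite{BG} asks whether this even lets the judge win $sG_\omega$. In fact no amount of iterability suffices for either game (Theorem~\ref{th:iterable}).

\begin{theorem*}
Relative to a supercompact cardinal, the following is consistent, with $\lambda=\kappa$ as well as with $\lambda>\kappa$. Some set forcing adds a weakly amenable $V$-ultrafilter on $P_\kappa(\lambda)$ all of whose iterated ultrapowers are well-founded, and the challenger has a winning strategy in $G_\omega(\kappa,\lambda,\theta)$ and in $sG_\omega(\kappa,\lambda,\theta)$ for every $\theta$.
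\end{theorem*}

Here is the plan of the paper.
\begin{itemize}
\item Section~\ref{sec:prelim} reviews the models and ultrafilters that we use.
\item Section~\ref{sec:norms} proves the exact equivalence.
\item Section~\ref{sec:target} studies the requirement $N\subseteq V$.
\item Section~\ref{sec:challenger} introduces a forcing which adds a winning strategy for the challenger.
\item Sections~\ref{sec:sharps} and~\ref{sec:iterable} apply this forcing over two inner models.
\item Section~\ref{sec:problems} lists what remains open.
\end{itemize}

\subsection*{Notation}
Throughout, $\kappa$ is inaccessible, $\lambda\geq\kappa$ is regular, $\lambda^{<\kappa}=\lambda$, and $\theta$ ranges over regular cardinals above $\lambda$. We write $H=H_{\lambda^+}$, and $F_\theta$ is the set of functions from $P_\kappa(\lambda)$ to $\theta$. In a forcing extension these symbols keep their ground model meaning. The pointwise image of $X$ under $f$ is $f[X]$. For an ultrafilter $U$, we write $f\leq_U g$ if $\{x\mid f(x)\leq g(x)\}\in U$, and define $<_U$ likewise.

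\section{Models and ultrafilters}\label{sec:prelim}

We follow the terminology of \cite{BG}. A \emph{basic weak $(\kappa,\lambda)$-model} is a set $M\prec_{\Sigma_0}V$ of size $\lambda$ which satisfies $\ZFC^-$, includes $\lambda+1$, and contains a bijection between $\lambda$ and $P_\kappa(\lambda)$. The word ``basic'' is dropped for transitive models, and ``weak'' for models closed under sequences of length less than $\kappa$.

Let $M$ be such a model, or else $H_\theta$ or $V$ viewed from a forcing extension. A \emph{weak $M$-ultrafilter} is a fine ultrafilter $U$ on $P(P_\kappa(\lambda))\cap M$ closed under intersections of sequences in $M$ of length less than $\kappa$. It is an \emph{$M$-ultrafilter} if it is also closed under diagonal intersections of $\lambda$-sequences in $M$. It is \emph{weakly amenable} if $\{\xi<\lambda\mid A_\xi\in U\}\in M$ whenever $\la A_\xi\mid\xi<\lambda\ra\in M$. It is \emph{good} if the ultrapower of $M$ by $U$ is well-founded, or equivalently, if $<_U$ is well-founded on the ordinal-valued functions on $P_\kappa(\lambda)$ in $M$. Well-founded ultrapowers are taken to be transitive. The weakly amenable ultrafilters for $H$, for $H_\theta$ and for $V$ are the same; only goodness depends on the model.

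The cardinal $\kappa$ is \emph{generically $\lambda$-supercompact with wa} if some set-forcing extension contains a good weakly amenable $V$-ultrafilter. One adds \emph{and $\omega_1$-iterability} if the ultrafilter can be chosen with $\omega_1$-many well-founded iterated ultrapowers. It is \emph{generically $\lambda$-supercompact with wa for sets} if for each $\theta$ some set-forcing extension contains a good weakly amenable $H_\theta$-ultrafilter.

\begin{proposition}[{\cite[\S2]{BG}}]\label{prop:basic}
Let $M$ be as above and transitive.
\begin{enumerate}
\item The ultrapower map $j:M\to N$ of a good $M$-ultrafilter $U$ is a $\lambda$-embedding with $[\mathrm{id}]_U=j[\lambda]$. If $U$ is weakly amenable, then $H_{\lambda^+}^N=H_{\lambda^+}^M$.
\item If $j:M\to N$ is a $\lambda$-embedding, then $P(\lambda)\cap M\subseteq N$, and the sets $A\subseteq P_\kappa(\lambda)$ in $M$ with $j[\lambda]\in j(A)$ form an $M$-ultrafilter.
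\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:run}
Suppose that the judge wins the run $\la M_n,U_n\mid n<\omega\ra$ of $G_\omega(\kappa,\lambda,\theta)$ or of $sG_\omega(\kappa,\lambda,\theta)$. Then $K=H\cap\bigcup_nM_n$ is a weak $(\kappa,\lambda)$-model, and $U=\bigcup_nU_n$ is a good weakly amenable $K$-ultrafilter.
\end{lemma}
\begin{proof}
Since $H$ is definable over $H_\theta$ from $\lambda$, we have $K\prec H$, and $K$ is transitive because $\lambda+1\subseteq K$. Clearly $U$ is a $K$-ultrafilter, and either winning condition makes it good. If $\la A_\xi\mid\xi<\lambda\ra\in M_n$, then $\{\xi\mid A_\xi\in U\}=\{\xi\mid A_\xi\in U_n\}\in M_{n+1}\cap H$.
\end{proof}

We will use the following construction from \cite{NW,BG}. Let $\sigma$ be a strategy with which the judge can always reply. After forcing with $\Coll(\omega,H_\theta)$, enumerate $H_\theta$ in order type $\omega$ and let the challenger put its $n$th element into a legal move $M_n\in V$. This produces an \emph{exhaustive run}: its finite initial segments are positions in $V$ that follow $\sigma$, and $\bigcup_nM_n=H_\theta$. Every subset of $H_\theta$ that has size at most $\lambda$ in $V$ is an element, and hence a subset, of some $M_n$. It follows that $\bigcup_nU_n$ is a weakly amenable $H_\theta$-ultrafilter (a weak one, in the starred game).

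\section{Winning strategies and amenable norms}\label{sec:norms}

\begin{definition}
Let $U$ be a weak $H_\theta$-ultrafilter in a forcing extension of $V$. A \emph{norm} for $U$ is a map $\rho:F_\theta\to\Ord$ such that
$$f\leq_Ug\iff\rho(f)\leq\rho(g).$$
It is \emph{amenable} if $\rho\restrict F\in V$ whenever $F\subseteq F_\theta$ belongs to $V$ and has size at most $\lambda$ there.
\end{definition}

An ultrafilter has a norm exactly when it is good. If it has an amenable norm $\rho$, then it is also weakly amenable, because $A\in U$ if and only if $\rho$ gives the same value to the characteristic functions of $A$ and of $P_\kappa(\lambda)$.

The main point is that a judge who can keep the final ultrapower well-founded can also assign an ordinal to each function as soon as it is played, and never revise it. Attaching ordinals to moves in order to witness well-foundedness is a classical device; see Martin \cite{Martin}. We get the ordinals by amalgamating all positions of a strategy.

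\begin{lemma}\label{lem:amalgam}
Let $S$ be a tree of finite sequences without terminal nodes. For $s\in S$ let $\leq_s$ be a linear preorder of a set $X_s$, such that $(X_s,\leq_s)$ is a substructure of $(X_t,\leq_t)$ whenever $s\subseteq t$. Suppose that along every infinite branch of $S$ the union of the preorders is well-founded. Then there are maps $\rho_s:X_s\to\Ord$ such that $\rho_s\subseteq\rho_t$ for $s\subseteq t$, and
$$f\leq_sg\iff\rho_s(f)\leq\rho_s(g)\qquad(f,g\in X_s).$$
\end{lemma}
\begin{proof}
For $t\in S$ and $f\in X_t$, let $s\subseteq t$ be shortest such that the $\leq_t$-equivalence class of $f$ meets $X_s$. Let $c$ be the intersection of this class with $X_s$, and put $[f]_t=(s,c)$. This pair does not change when $t$ is extended, and two elements of $X_t$ give the same pair exactly when they are equivalent. So $\leq_t$ induces a strict linear order $<_t$ on $W_t=\{[f]_t\mid f\in X_t\}$, and these orders extend one another along $S$.

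Let $W=\bigcup_{t\in S}W_t$. For $x=(s,c)\in W$ write $b(x)=s$, and let $l(x)$ be the length of $s$. Since $x=[g]_s$ for any $g\in c$, we have $x\in W_t$ if and only if $b(x)\subseteq t$. Put $x\rhd y$ if $y<_tx$ for some $t$. In that case $b(x)$ and $b(y)$ are comparable, and $y<_tx$ for every $t$ extending both. Consequently,
\begin{equation}\tag{$*$}
\text{if }x\rhd y\rhd z\text{ and }l(y)\geq l(x),l(z),\text{ then }x\rhd z,
\end{equation}
because all three elements then lie in the linear order $W_{b(y)}$.

We claim that there is no infinite sequence $x_0\rhd x_1\rhd\cdots$. Given one, choose $i_0$ with $l(x_{i_0})$ least possible, and recursively choose $i_{n+1}>i_n$ so that $l(x_{i_{n+1}})$ is least among the $l(x_i)$ with $i>i_n$. For $i_n<i\leq i_{n+1}$ we have $l(x_i)\geq l(x_{i_{n+1}})\geq l(x_{i_n})$. By $(*)$ we may delete the terms strictly between $x_{i_n}$ and $x_{i_{n+1}}$ one at a time, always removing a term for which $l$ is largest. This gives $x_{i_n}\rhd x_{i_{n+1}}$, and hence $b(x_{i_n})\subseteq b(x_{i_{n+1}})$. So the nodes $b(x_{i_n})$ lie on a single infinite branch of $S$, and the union of the preorders along that branch is ill-founded. This contradiction proves the claim.

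Let $r:W\to\Ord$ satisfy $r(x)>r(y)$ whenever $x\rhd y$, and set $\rho_t(f)=r([f]_t)$.
\end{proof}

\begin{theorem}\label{th:exact}
The following are equivalent.
\begin{enumerate}
\item The judge has a winning strategy in $G_\omega(\kappa,\lambda,\theta)$.
\item Some set-forcing extension contains an $H_\theta$-ultrafilter with an amenable norm.
\item Some set-forcing extension contains a $\lambda$-embedding $j:H_\theta\to N$ and a strictly increasing $e:\Ord\cap N\to\Ord$ such that $e\circ s\in V$ for every $s:\lambda\to\Ord$ in $N$.
\end{enumerate}
The forcing can always be taken to be $\Coll(\omega,H_\theta)$. The equivalence of $(1)$ and $(2)$ also holds for $G^*_\omega(\kappa,\lambda,\theta)$ and weak $H_\theta$-ultrafilters.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Let $\sigma$ be a winning strategy, and let $S$ be the tree of finite sequences of complete rounds played according to $\sigma$. Put $X_\emptyset=\emptyset$. If the last round of $s$ is $(M_n,U_n)$, let $X_s=F_\theta\cap M_n$, preordered by $\leq_{U_n}$. As $\sigma$ is winning, Lemma~\ref{lem:amalgam} applies and gives $\la\rho_s\mid s\in S\ra\in V$. After forcing with $\Coll(\omega,H_\theta)$, take an exhaustive run following $\sigma$, with initial segments $s_n$. Then $\rho=\bigcup_n\rho_{s_n}$ is a norm for $U=\bigcup_nU_n$. If $F\subseteq F_\theta$ has size at most $\lambda$ in $V$, then $F\subseteq X_{s_n}$ for some $n$, and $\rho\restrict F=\rho_{s_n}\restrict F\in V$.

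$(2)\Rightarrow(1)$. Let $p$ force that $\dot U$ is an $H_\theta$-ultrafilter with an amenable norm $\dot\rho$. The judge builds a descending sequence of conditions $p_n\leq p$. When $M_n$ is played, she chooses $p_n$ and $U_n,\rho_n\in V$ so that $p_n$ forces $\dot U\cap M_n=U_n$ and $\dot\rho\restrict(F_\theta\cap M_n)=\rho_n$. She plays $U_n$, which is an $M_n$-ultrafilter extending her earlier moves. The maps $\rho_n$ extend one another, and for $f,g\in F_\theta\cap M_n$ with $f<_{U_n}g$ we have $\rho_n(f)<\rho_n(g)$. So $\bigcup_n\rho_n$ witnesses that $\bigcup_nU_n$ is good.

Neither argument uses normality, which proves the assertion about the starred game.

$(2)\Rightarrow(3)$. Let $\rho$ be an amenable norm for $U$, let $j:H_\theta\to N$ be the ultrapower map, and put $e([f]_U)=\rho(f)$ for $f\in F_\theta$. Suppose that $s=[h]_U$ is a function from $\lambda$ to the ordinals. Each $\xi<\lambda$ is represented by $x\mapsto\otp(x\cap\xi)$. Hence $s(\xi)=[f_\xi]_U$, where $f_\xi(x)=h(x)(\otp(x\cap\xi))$ if this is an ordinal, and $f_\xi(x)=0$ otherwise. The sequence $\la f_\xi\mid\xi<\lambda\ra$ lies in $V$, and therefore so does $e\circ s=\la\rho(f_\xi)\mid\xi<\lambda\ra$.

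$(3)\Rightarrow(2)$. Let $U$ be the ultrafilter derived from $j$ using $j[\lambda]$. Then $\rho(f)=e(j(f)(j[\lambda]))$ is a norm for $U$. Let $\vec f=\la f_\xi\mid\xi<\lambda\ra\in V$ be a sequence from $F_\theta$. Then $\vec f\in H_\theta$, and from $j(\vec f)$ and $j\restrict\lambda$ the model $N$ computes $s=\la j(f_\xi)(j[\lambda])\mid\xi<\lambda\ra$. Thus $\la\rho(f_\xi)\mid\xi<\lambda\ra=e\circ s\in V$.
\end{proof}

\begin{corollary}\label{cor:distributive}
Let $V[G]$ be a set-forcing extension with no new $\lambda$-sequences of ordinals, in which $\theta$ is regular. The judge has a winning strategy in the game $G_\omega(\kappa,\lambda,\theta)$ of $V$ if and only if she has one in the game $G_\omega(\kappa,\lambda,\theta)$ of $V[G]$.
\end{corollary}
\begin{proof}
The definition of an ultrafilter with an amenable norm mentions only $H$, $F_\theta$, and the partial functions from $F_\theta$ to $\Ord$ of size at most $\lambda$. These are the same in the two models. Every forcing extension of $V[G]$ is one of $V$, and every forcing in $V$ can be performed over $V[G]$. So Theorem~\ref{th:exact}(2) holds in both models or in neither.
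\end{proof}

Dropping the amenability of the norm corresponds to an easier game for the judge. Let $G^-_\omega(\kappa,\lambda,\theta)$ be played like $G_\omega(\kappa,\lambda,\theta)$, except that the challenger also names one function $f_n\in F_\theta\cap M_n$ in each round, and the judge needs $<_U$ to be well-founded only on $\{f_n\mid n<\omega\}$. The next argument is a variant of the proof of Theorem~\ref{th:BG} in \cite{BG}.

\begin{proposition}\label{prop:named}
The judge has a winning strategy in $G^-_\omega(\kappa,\lambda,\theta)$ if and only if some set-forcing extension contains a good weakly amenable $H_\theta$-ultrafilter.
\end{proposition}
\begin{proof}
Given a name $\dot U$ for such an ultrafilter, the judge chooses descending conditions $p_n$ deciding $\dot U\cap M_n$ and the single ordinal $[f_n]_{\dot U}$. She plays the decided ultrafilters, and the decided ordinals witness that she wins.

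Conversely, let $\sigma$ be winning. Consider the pairs $(s,d)$, where $s$ is a position following $\sigma$ and $d$ is a finite sequence of functions named in $s$ which is strictly decreasing modulo the last ultrafilter of $s$. Order these pairs by proper end-extension in both coordinates. There is no infinite chain in $V$, and so, by the absoluteness of well-foundedness, there is none in any extension. After collapsing $H_\theta$, take an exhaustive run in which every member of $F_\theta$ is named. The union of the judge's moves is then good and weakly amenable.
\end{proof}

\section{Embeddings into the ground model}\label{sec:target}

We first show that Theorem~\ref{th:BG}(2) does not reverse. The model comes from Silver's method of master conditions, for which we refer to \cite{Cummings}.

\begin{theorem}\label{th:target}
Assume $\GCH$ and let $\kappa$ be supercompact. There is a forcing extension $W$ in which, for every $\theta$, the judge has a winning strategy in $G_\omega(\kappa,\lambda,\theta)$, but no forcing adds a $\lambda$-embedding $j:H_\theta^W\to N$ with $N\subseteq W$.
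\end{theorem}
\begin{proof}
Fix a Laver function $\ell:\kappa\to V_\kappa$. Call $\alpha<\kappa$ \emph{active} if $\alpha$ is inaccessible, $\ell[\alpha]\subseteq V_\alpha$, and $\mu=\ell(\alpha)$ is a regular cardinal with $\mu\geq\alpha$. Let $\p$ be the Easton support iteration of length $\kappa$ that forces with $\Add(\mu,\mu^{++})*\Coll(\mu^+,\mu^{++})$ at such stages, and let $G\subseteq\p$ be generic. In $V[G]$ the cardinal $\kappa$ is inaccessible, and $2^\nu=\nu^+$ for all regular $\nu<\kappa$. Indeed, the stages above $\nu$ add no subsets of $\nu$, and the remaining stages amount to a forcing of size at most $\nu$, followed by at most one iterand, which preserves $\GCH$.

Let $g$ be generic over $V[G]$ for $\mathbb A=\Add(\lambda,\lambda^{++})$, and let $W=V[G][g]$. In $W$ our standing assumptions on $\kappa$ and $\lambda$ hold, $2^\nu=\nu^+$ for regular $\nu<\kappa$, and $2^\lambda=\lambda^{++}$. If $j:H^W_\theta\to N$ were a $\lambda$-embedding with $N\subseteq W$, then $N$ and $W$ would have the same subsets of $\lambda$. Since $\lambda<j(\kappa)$ is regular in $N$, we would have $N\models 2^\lambda=\lambda^+$. The witnessing bijection would lie in $W$, which is impossible.

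Now take $j:V\to M$ with $\crit(j)=\kappa$, $j(\kappa)>\lambda^{++}$, $M^{\lambda^{++}}\subseteq M$ and $j(\ell)(\kappa)=\lambda$. In $M$ the stage $\kappa$ is active and the next active stage is above $\lambda$. So $j(\p)\cong\p*\dot{\mathbb A}*\dot{\mathbb R}$, where $\mathbb R$ is $\lambda^+$-closed in $M[G][g]$. Let $R\subseteq\mathbb R$ be generic over $W$, and lift $j$ to $j:V[G]\to M[G][g][R]$. By the closure of $M$, the set $j[g]$ belongs to $M[G][g][R]$. There it is directed and has size less than $j(\lambda)$, so $\bigcup j[g]\in j(\mathbb A)$. Forcing over $W[R]$ below this condition, we obtain $g'$ and a further lift
$$j:W\to N=M[G][g][R][g'].$$
Every $\lambda$-sequence of ordinals in $N$ belongs to $M[G][g]\subseteq W$. Hence the restriction of $j$ to any $H_\theta^W$ satisfies Theorem~\ref{th:exact}(3) over $W$, with $e$ the identity.
\end{proof}

Question 9.5 of \cite{BG} asks whether the following are equiconsistent: (a) generic $\lambda$-supercompactness with wa; (b) the existence, for some $\theta$, of a generic $\lambda$-embedding $j:H_\theta\to N$; (c) the same with $N\subseteq V$. By the next proposition, (a) proves the consistency of (c), and so of (b). By G\"odel's second incompleteness theorem, (a) is strictly stronger if it is consistent.

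\begin{proposition}\label{prop:con}
If $\kappa$ is generically $\lambda$-supercompact with wa, then some forcing extension contains a transitive set model of $\ZFC$ whose $H_{\lambda^+}$ is $H$ and in which {\rm(c)} holds for $\kappa$, $\lambda$ and $\theta=\lambda^+$.
\end{proposition}
\begin{proof}
Let $j:V\to N$ be the ultrapower by a good weakly amenable $V$-ultrafilter in $V[G]$. The sets $H=H^N_{\lambda^+}$, $j(H)$ and $h=j\restrict(\lambda+1)$ all belong to $N$. Let $c\subseteq\Coll(\omega,H)$ be generic over $V[G]$. In $N[c]$, form the tree of finite attempts to build, along an enumeration of $H$, an elementary embedding from $H$ to $j(H)$ that agrees with $h$. This tree has a branch in $V[G][c]$, given by $j$, and so it has one in $N[c]$. Thus $N$ satisfies: there are a transitive set $M$, a condition in $\Coll(\omega,H)$, and a name which the condition forces to be a $\lambda$-embedding from $H$ to $M$. This statement is $\Sigma_1$ in $H,\kappa,\lambda$. Since $j(\kappa)$ is inaccessible in $N$, we have $V^N_{j(\kappa)}\prec_{\Sigma_1}N$, and $V^N_{j(\kappa)}$ is the required model.
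\end{proof}

\section{Winning strategies for the challenger}\label{sec:challenger}

By Lemma~\ref{lem:run}, the challenger wins if he can steer the run toward a model that has no good weakly amenable ultrafilter. We will force an enumeration of $H$ which lets him do so. The forcing is modelled on the reshaping forcing of Jensen and Solovay \cite{JS}.

\begin{definition}
Let $\E$ be the set of weak $(\kappa,\lambda)$-models $K$ for which there is a good weakly amenable $K$-ultrafilter. Let $\q$ consist of the functions $q:\beta\to H$, with $\beta<\lambda^+$, such that $q[\alpha]\notin\E$ for all $\alpha\leq\beta$. It is ordered by end-extension.
\end{definition}

Both $\E$ and $\q$ are subsets of $H$. They are definable over $H$ from $\kappa$ and $\lambda$, by formulas that work in any model of $\ZFC$.

\begin{lemma}\label{lem:extend}
For all $q\in\q$, $X\in H$ and $\beta<\lambda^+$, there is $r\leq q$ with $X\subseteq\ran(r)$ and $\beta\subseteq\dom(r)$.
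\end{lemma}
\begin{proof}
Put $Y=X\cup\ran(q)$. Let $r$ continue $q$ with the value $Y$, followed by a list of the elements of $X\cup\{Y\}$ whose length is at least $\beta$ and less than $\lambda^+$. For $\dom(q)<\alpha\leq\dom(r)$ we have $Y\in r[\alpha]\subseteq Y\cup\{Y\}$. So $r[\alpha]$ is not closed under taking singletons, and it is not in $\E$.
\end{proof}

For $T\subseteq H$, a \emph{$T$-submodel} is a set $K\in H$ such that $\lambda+1\subseteq K$ and
$$(K,\in,T\cap K)\prec(H,\in,T).$$
Such a $K$ is transitive, and it is a weak $(\kappa,\lambda)$-model. Suppose that $U$ is a good weakly amenable $K$-ultrafilter with ultrapower map $j$, and put $N_U=j(V_\kappa)$. By elementarity and Proposition~\ref{prop:basic}, $N_U$ is a transitive model of $\ZFC$, and
$$V_\kappa\prec N_U,\qquad V_\kappa^{N_U}=V_\kappa,\qquad H_{\lambda^+}^{N_U}=K.$$
Since $K\prec H$, our standing assumptions on $\kappa$ and $\lambda$ hold in $N_U$. For the same reason, $\E^{N_U}=\E\cap K$ and $\q^{N_U}=\q\cap K$.

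\begin{definition}
A set $T\subseteq H$ is \emph{captured} if $T\cap K\in N_U$ for every $T$-submodel $K$ and every good weakly amenable $K$-ultrafilter $U$. An inner model $P$ of $\ZF$ with $H\in P$ is \emph{thin} if every subset of $H$ in $P$ is definable without parameters over $(H,\in,T)$ for some captured $T$.
\end{definition}

The forcing $\q$ need not be distributive in $V$. However, a failure of distributivity produces members of $\E$.

\begin{lemma}\label{lem:stuck}
Suppose that $D_i\subseteq\q$ is dense and open for each $i<\lambda$, and that $p\in\q$ has no extension in $\bigcap_{i<\lambda}D_i$. Then for every $T\subseteq H$, some $T$-submodel belongs to $\E$.
\end{lemma}
\begin{proof}
Assume that no $T$-submodel belongs to $\E$. We build a descending sequence $\la q_i\mid i\leq\lambda\ra$ with $q_0=p$. Given $q_i$, choose a $T$-submodel $K_i$ with $q_i\in K_i$. By Lemma~\ref{lem:extend} and density, choose $q_{i+1}\leq q_i$ in $D_i$ with $K_i\subseteq\ran(q_{i+1})$. At a limit $i\leq\lambda$, let $q_i=\bigcup_{k<i}q_k$. Since $\ran(q_k)\subseteq K_k\subseteq\ran(q_{k+1})$, the set $\ran(q_i)$ is the union of the increasing chain $\la K_k\mid k<i\ra$. It is therefore a $T$-submodel, so it is not in $\E$, and $q_i$ is a condition. Finally, $q_\lambda$ extends $p$ and lies in every $D_i$, a contradiction.
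\end{proof}

The key step is to apply this lemma a second time, inside an ultrapower.

\begin{theorem}\label{th:thin}
Let $P$ be a thin inner model.
\begin{enumerate}
\item Forcing with $\q$ over $P$ adds no $\lambda$-sequences of elements of $P$, and it adds a surjection $g:\lambda^+\to H$ such that $g[\alpha]\notin\E$ for all $\alpha<\lambda^+$.
\item If $P[g]\models\ZFC$, then $H_{\lambda^+}^{P[g]}=H$, and in $P[g]$ the challenger has a winning strategy in $G_\omega(\kappa,\lambda,\theta)$ and in $sG_\omega(\kappa,\lambda,\theta)$ for every $\theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Suppose that $\la D_i\mid i<\lambda\ra\in P$ is a sequence of dense open sets and that $p$ has no extension in their intersection. Choose a captured $T$ such that
$$D=\{(i,q)\mid i<\lambda,\ q\in D_i\}\cup\{(\lambda,p)\}$$
is definable over $(H,\in,T)$. We argue in $V$. By Lemma~\ref{lem:stuck} there are $T$-submodels in $\E$. Let $K$ be an $\in$-minimal one, and let $U$ witness that $K\in\E$.

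Because $T$ is captured, $T\cap K\in N_U$, and so $D\cap K\in N_U$. By elementarity, $p\in K$, each $D_i\cap K$ is dense and open in $\q\cap K=\q^{N_U}$, and $p$ has no extension lying in all of these sets. We may thus apply Lemma~\ref{lem:stuck} inside $N_U$ to the predicate $T\cap K$. We obtain $K'\in\E^{N_U}=\E\cap K$ such that $\lambda+1\subseteq K'$ and
$$(K',\in,T\cap K')\prec(K,\in,T\cap K)\prec(H,\in,T).$$
This contradicts the minimality of $K$.

So in $P$, the intersection of any $\lambda$-sequence of dense open subsets of $\q$ is dense. Applying this to the sets of conditions that decide the values of a name, we see that no $\lambda$-sequences are added. This step does not use choice in $P$. By Lemma~\ref{lem:extend}, the union $g$ of the generic filter is as required.

(2) No subsets of $\lambda$ are added, so $P[g]$ has the same $H$ and the same $\E$ as $V$, and satisfies our standing assumptions. Work in $P[g]$. The challenger keeps track of ordinals $\alpha_n<\lambda^+$, starting from $\alpha_0=0$. In round $n$ he makes a legal move $M_n$ with $g[\alpha_n]\subseteq M_n$, and picks $\alpha_{n+1}>\alpha_n$ with $M_n\cap H\subseteq g[\alpha_{n+1}]$. If the judge survives all rounds, then
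$$H\cap\bigcup_{n<\omega}M_n=g[\sup_n\alpha_n]\notin\E.$$
By Lemma~\ref{lem:run} she has lost.
\end{proof}

The strategy for $\theta=\lambda^+$ also wins the games $G_\omega(\kappa,\lambda)$ and $sG_\omega(\kappa,\lambda)$.

\section{Sharps and generic supercompactness for sets}\label{sec:sharps}

We use the following standard facts about the sharp of a set of ordinals $B$; see \cite[\S\S9, 21]{Kanamori} and \cite{DJ}. Let $\mu$ be an infinite cardinal with $B\subseteq\mu$.
\begin{enumerate}
\item[(S1)] If a transitive model $N$ of $\ZFC$ with $\omega_1\subseteq N$ believes that $B^\#$ exists, then $B^\#$ exists and belongs to $N$. In that case $N$ contains $P(X)\cap L[B]$ for every $X\in L[B]^N$.
\item[(S2)] If $B^\#$ exists, then $(\mu^+)^{L[B]}<\mu^+$.
\item[(S3)] (Kunen) If there is an elementary $j:L_\beta[B]\to L_\gamma[B]$ with $\mu<\crit(j)<|\beta|$, then $B^\#$ exists.
\item[(S4)] (Jensen) If $B^\#$ does not exist, then every set of ordinals $X$ is included in a set $Y\in L[B]$ with $|Y|\leq|X|+\mu^+$.
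\end{enumerate}

\begin{lemma}\label{lem:LHthin}
If every bounded subset of $\kappa$ has a sharp, then $L(H)$ is thin.
\end{lemma}
\begin{proof}
Let $D\subseteq H$ belong to $L(H)$. Choose $\gamma$ so that $D\in L_\gamma(H)$ and $L_\gamma(H)$ satisfies a large finite fragment of $\ZF+V=L(H)$. In particular there is a surjection $\Phi:\gamma\times H\to L_\gamma(H)$ definable over $L_\gamma(H)$ from $H$. Let
$$T=\{(\varphi,a)\mid a\in H\text{ and }L_\gamma(H)\models\varphi(a,H,D)\}.$$
Then $D$ is definable over $(H,\in,T)$. We show that $T$ is captured.

Let $K$ be a $T$-submodel, and let $Y$ be the set of elements definable in $L_\gamma(H)$ from $H$, $D$ and a member of $K$. Any element of $Y\cap H$ is definable over $(H,\in,T)$ from a member of $K$, so $Y\cap H=K$. Next suppose that $a\in K$ and $L_\gamma(H)\models\exists y\,\varphi(y,a,H,D)$. The set of $b\in H$ such that
$$L_\gamma(H)\models\exists\xi\,\varphi(\Phi(\xi,b),a,H,D)$$
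is nonempty and definable over $(H,\in,T)$ from $a$, so it has a member $b\in K$. With the least suitable $\xi$ we get a witness $\Phi(\xi,b)\in Y$. Hence $Y\prec L_\gamma(H)$. The transitive collapse of $Y$ fixes $K$ pointwise and sends $H$ and $D$ to $K$ and $D\cap K$. Its range is thus some $L_{\bar\gamma}(K)$, and
$$T\cap K=\{(\varphi,a)\mid a\in K\text{ and }L_{\bar\gamma}(K)\models\varphi(a,K,D\cap K)\}\in L(K).$$

Now let $U$ be a good weakly amenable $K$-ultrafilter. Choose a set of ordinals $B\in N_U$ with $K\in L[B]^{N_U}$. Since $V_\kappa\prec N_U$, the model $N_U$ believes that $B^\#$ exists. As $T\cap K\in L(K)\subseteq L[B]$, fact (S1) gives $T\cap K\in N_U$.
\end{proof}

Unlike a winning strategy, generic supercompactness for sets passes to inner models containing $H$.

\begin{lemma}\label{lem:shoenfield}
Let $P$ be an inner model of $\ZF$ with $H\in P$, and let $W\models\ZFC$ be a set-forcing extension of $P$ with no new $\lambda$-sequences of ordinals. If $\kappa$ is generically $\lambda$-supercompact with wa for sets in $V$, then it is so in $W$.
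\end{lemma}
\begin{proof}
Fix $\theta>\lambda$ regular in $W$, and let $F=F_\theta^W=F_\theta^P$. Choose a transitive $X\in P$ with $H,F\in X$. Let $\psi$ say that there is a weakly amenable $H$-ultrafilter $U$ such that $<_U$ is well-founded on $F$. Once $X$ is countable, $\psi$ is a $\Sigma^1_2$ statement about a real coding $(X,\in,H,F,\kappa,\lambda)$.

By hypothesis, applied to a $V$-regular cardinal above $\theta$, the statement $\psi$ holds in some extension $V[G]$. If $c\subseteq\Coll(\omega,X)$ is generic over $V[G]$, then $\psi$ holds in $V[G][c]$, and so in $P[c]$ by Shoenfield absoluteness. Since $c$ may contain any given condition, $\Coll(\omega,X)$ forces $\psi$ over $P$. If now $c'\subseteq\Coll(\omega,X)$ is generic over $W$, then $\psi$ holds in $P[c']$ and hence in $W[c']$. A witness is a good weakly amenable $H_\theta^W$-ultrafilter.
\end{proof}

\begin{theorem}\label{th:dichotomy}
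Let $\kappa$ be generically $\lambda$-supercompact with wa for sets.
\begin{enumerate}
\item If some bounded subset of $\kappa$ has no sharp, then $\lambda=\kappa$, and the judge has a winning strategy in $G_\omega(\kappa,\lambda,\theta)$ for every $\theta$.
\item If every bounded subset of $\kappa$ has a sharp and $g$ is $\q$-generic over $L(H)$, then $W=L(H)[g]$ is a model of $\ZFC$ with $H_{\lambda^+}^W=H$, in which:
\begin{enumerate}
\item $\kappa$ is generically $\lambda$-supercompact with wa for sets;
\item the challenger has a winning strategy in $G_\omega(\kappa,\lambda,\theta)$ for every $\theta$;
\item $\kappa$ is not generically $\lambda$-supercompact with wa.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\mu<\kappa$ be an infinite cardinal, and let $B\subseteq\mu$ have no sharp. Fix $\theta$ and a good weakly amenable $H_\theta$-ultrafilter $U$ in a forcing extension.

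Take in $V$ a $(\kappa,\lambda)$-model $M\prec H$. Then $U\cap M\in V$ by weak amenability, and it is a good $M$-ultrafilter. Its ultrapower map restricts to an elementary embedding of $L_\lambda[B]$ into some $L_\gamma[B]$ with critical point $\kappa$. By (S3), $\lambda=\kappa$.

Let $j:H_\theta\to N$ be the ultrapower by $U$. Every bounded subset of $\theta$ in $L[B]$ belongs to $L_\theta[B]$, so the conclusion of (S4) holds inside $H_\theta$. Since $j$ fixes $B$ and $\mu^+$, it holds inside $N$. Given $s:\lambda\to\Ord$ in $N$, we therefore find a set of ordinals $Y\in L[B]^N\subseteq V$ with $\ran(s)\subseteq Y$ and $|Y|^N\leq\lambda$. The order isomorphism $\pi:Y\to\otp(Y)$ lies in $V\cap N$, and $\pi\circ s\in H_{\lambda^+}^N=H$. Hence $s=\pi^{-1}\circ(\pi\circ s)\in V$. So Theorem~\ref{th:exact}(3) holds with $e$ the identity.

(2) By Lemma~\ref{lem:LHthin}, Theorem~\ref{th:thin} applies to $L(H)$. The function $g$ well-orders $H$, so $W\models\ZFC$. Theorem~\ref{th:thin} now gives $H^W_{\lambda^+}=H$ and (b), and Lemma~\ref{lem:shoenfield} gives (a).

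For (c), suppose that $j:W\to N$ is the ultrapower by a good weakly amenable $W$-ultrafilter in a set-forcing extension $W[G]$. As $H\in V^N_{j(\kappa)}$, there is a bounded subset $B$ of $j(\kappa)$ in $N$ with $H\in L[B]$. Every bounded subset of $\kappa$ has a sharp in $W$, so $N$ believes that $B^\#$ exists. Since $N$ contains all ordinals, $B^\#$ exists in $W[G]$.

The model $W[G]$ is an extension of $L(H)$ by a set forcing $\p\in L(H)\subseteq L[B]$. Let $\mu$ be a cardinal of $W[G]$ above $\sup B$ and $|\p|^{L[B]}$, and let $\nu=(\mu^+)^{L[B]}$. By (S2) there is a surjection from $\mu$ onto $\nu$ in $W[G]$. Let $\dot f\in L(H)$ be a name for it. Sending $(p,\xi)$ to the value that $p$ decides for $\dot f(\xi)$, if there is one, we get in $L(H)$ a partial map from $\p\times\mu$ onto $\nu$. This map lies in $L[B]$, contrary to the choice of $\nu$.
\end{proof}

\section{Iterable generic ultrafilters}\label{sec:iterable}

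To keep a well-founded ultrapower of the whole universe, we replace $L(H)$ by the canonical model with one Woodin cardinal over $H$.

Call a transitive set $X$ \emph{self-wellordered} if it has a well-order definable over $(X,\in)$ without parameters. We use Mitchell--Steel premice built over such sets $X$; see \cite{MS,Steel}, and \cite{MSW} for the relativization. A premouse is \emph{countably iterable} if every countable premouse that embeds elementarily into it is $(\omega_1+1)$-iterable. By an \emph{$X$-mouse} we shall mean a sound, countably iterable $X$-premouse that projects to $X$. The comparison lemma, applied in a countable hull, gives:
\begin{enumerate}
\item[(M1)] Of any two $X$-mice, one is an initial segment of the other.
\end{enumerate}
If there is a proper class of Woodin cardinals, then the following standard facts hold for every self-wellordered $X$.
\begin{enumerate}
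\item[(M2)] The $X$-mouse $\Mone^\#(X)$ exists, is fully iterable, and is not $1$-small. Iterating its top extender out of the universe leaves a fully iterable $1$-small proper class $X$-premouse $\Mone(X)\models\ZFC$.
\item[(M3)] Every subset of $X$ in $\Mone(X)$ is an element of a passive initial segment of $\Mone(X)$ whose first projectum is $X$. Such a segment is an $X$-mouse.
\item[(M4)] (Woodin; see \cite[\S7.2]{Steel} and \cite{Farah}) For every $Z\subseteq X$ there is an elementary embedding of $\Mone(X)$ into an inner model $P'$, fixing $X$ and its elements, such that $P'[Z]$ is a set-forcing extension of $P'$.
\end{enumerate}
They also hold if $\kappa$ is supercompact. Indeed, $V_\kappa$ then has a proper class of Woodin cardinals, and the existence and iterability of the mice $\Mone^\#(X)$ transfer to $V$ because $V_\kappa\prec_{\Sigma_2}V$.

For the rest of the section, \emph{$\kappa$ is supercompact and $H$ is self-wellordered}. Asper\'o and Friedman \cite{AF} showed that over a model of $\GCH$ one can force $H_{\lambda^+}$ to be self-wellordered for all regular $\lambda\geq\omega_2$ at once, preserving $\GCH$ and all supercompact cardinals. So our assumption is consistent, for all regular $\lambda\geq\kappa$ simultaneously, relative to one supercompact cardinal.

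\begin{lemma}\label{lem:M1thin}
The model $\Mone(H)$ is thin.
\end{lemma}
\begin{proof}
Let $D\subseteq H$ belong to $\Mone(H)$, and take an initial segment $Q\ni D$ as in (M3). Let
$$T=\{(\varphi,a)\mid a\in H\text{ and }Q\models\varphi(a,H,D)\},$$
where $\varphi$ ranges over the language of premice. It suffices to show that $T$ is captured. Fix a $T$-submodel $K$ and a good weakly amenable $K$-ultrafilter $U$. Since $K\prec H$, the set $K$ is self-wellordered.

Let $Y$ consist of the elements definable in $Q$ from $H$, $D$ and a member of $K$. As in Lemma~\ref{lem:LHthin}, $Y\cap H=K$. Also $Y\prec Q$, because $Q$ has a well-order definable from $H$. Let $\bar Q$ be the transitive collapse of $Y$. By elementarity, $\bar Q$ is a passive, sound, $1$-small $K$-premouse whose first projectum is $K$. It is countably iterable because it embeds into $Q$. So $\bar Q$ is a $K$-mouse. Moreover, $T\cap K$ is the set of pairs $(\varphi,a)$ with $a\in K$ and $\bar Q\models\varphi(a,K,D\cap K)$. It remains to see that $\bar Q\in N_U$.

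By (M2) in $V_\kappa$, and since $V_\kappa\prec N_U$, there is $R\in N_U$ which $N_U$ believes to be a $K$-mouse that is not $1$-small. Of these properties, only countable iterability is not obviously absolute. Suppose that a countable premouse $\bar R$ embeds elementarily into $R$. Then $\bar R$ is countable in $N_U$. The tree of finite attempts to build such an embedding belongs to $N_U$ and is ill-founded, so $N_U$ also has an embedding. Thus $N_U$ has an $(\omega_1+1)$-iteration strategy for $\bar R$. This is a true iteration strategy, since $V_\kappa^{N_U}=V_\kappa$.

So $R$ really is a $K$-mouse. It is not an initial segment of the $1$-small mouse $\bar Q$. By (M1), $\bar Q$ is an initial segment of $R$, and hence $\bar Q\in N_U$.
\end{proof}

\begin{theorem}\label{th:iterable}
Let $P=\Mone(H)$ and let $g$ be $\q$-generic over $P$.
\begin{enumerate}
\item In $P$, some set forcing adds no subsets of $\lambda$ and makes $\kappa$ $\lambda$-supercompact. Nevertheless the judge has no winning strategy in any game $G_\omega(\kappa,\lambda,\theta)$.
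\item Some set-forcing extension of $P[g]$ contains a weakly amenable $P[g]$-ultrafilter all of whose iterated ultrapowers are well-founded. Nevertheless, in $P[g]$ the challenger has a winning strategy in $G_\omega(\kappa,\lambda,\theta)$ and in $sG_\omega(\kappa,\lambda,\theta)$ for every $\theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:M1thin} and Theorem~\ref{th:thin}, the models $P$ and $P[g]$ have the same $\lambda$-sequences of ordinals, and the challenger has the stated strategies in $P[g]$. Suppose that in $P$ the judge had a winning strategy for some $\theta$. An amenable norm on $F_\theta$ restricts to one on $F_{\lambda^+}$, so by Theorem~\ref{th:exact} she would have a winning strategy for $\theta=\lambda^+$. By Corollary~\ref{cor:distributive} she would also have one in $P[g]$, which is impossible.

Let $Z\in V$ be a normal fine measure on $P_\kappa(\lambda)$. Since $Z\subseteq H$, we may take $P'$ as in (M4). Then $H\in P'\subseteq P'[Z]\subseteq V$. So $P'$ and $P'[Z]$ have the same subsets of $\lambda$, and $Z$ witnesses that $\kappa$ is $\lambda$-supercompact in $P'[Z]$. By elementarity, $P$ has a forcing $\p$ that adds no subsets of $\lambda$ and makes $\kappa$ $\lambda$-supercompact. This completes (1).

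Let $G\subseteq\p$ be generic over $P[g]$, and let $U$ be a normal fine measure on $P_\kappa(\lambda)$ in $P[G]$. As $H_{\lambda^+}^{P[G]}=H=H_{\lambda^+}^{P[g]}$, the set $U$ is a weakly amenable $P[g]$-ultrafilter in $P[g][G]$. Fix an ordinal $\alpha$. By the usual representation of iterated ultrapowers \cite[\S19]{Kanamori}, the ordinals of the $\alpha$th iterate of $P[g]$ by $U$ are given by pairs $(f,a)$, where $a\in[\alpha]^n$ for some $n$ and $f:P_\kappa(\lambda)^n\to\Ord$ belongs to $P[g]$. Two pairs are compared using a finite Fubini power of $U$, and these powers depend only on $H$ and $U$. Every such $f$ belongs to $P$, and so to $P[G]$. Therefore the ordinals of this iterate embed, preserving order, into those of the $\alpha$th iterate of $P[G]$ by $U$. The latter is well-founded, because $U$ is a countably complete ultrafilter in $P[G]$.
\end{proof}

Part (1) shows that in Corollary~\ref{cor:distributive} one cannot replace $\lambda$-sequences of ordinals by subsets of $\lambda$. For $\lambda=\kappa$, a cardinal is called \emph{$\omega$-Ramsey} if the challenger has no winning strategy in any game $G_\omega(\kappa,\kappa,\theta)$ \cite{HS,NW}. Part (2) then reads as follows.

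\begin{corollary}
Relative to a supercompact cardinal, it is consistent that a cardinal is generically measurable by a weakly amenable, fully iterable ultrafilter and is not $\omega$-Ramsey.
\end{corollary}

\section{Open problems}\label{sec:problems}

In the proofs of Theorems~\ref{th:target} and~\ref{th:dichotomy}(1), the map $e$ was the identity. We do not know whether this can always be arranged.

\begin{question}
If the judge has a winning strategy in $G_\omega(\kappa,\lambda,\theta)$, is there a generic $\lambda$-embedding $j:H_\theta\to N$ such that every $\lambda$-sequence of ordinals in $N$ belongs to $V$?
\end{question}

The hypothesis of Theorem~\ref{th:dichotomy}(2) is optimal, but we make no such claim for Theorem~\ref{th:iterable}.

\begin{question}
Suppose that $\kappa$ is generically $\kappa$-supercompact with wa and that the judge has no winning strategy in $G_\omega(\kappa,\kappa,\kappa^+)$. Must there be an inner model with a Woodin cardinal?
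\end{question}

\begin{question}
Is there an analogue of Theorem~\ref{th:exact} for the game $sG_\omega(\kappa,\lambda)$?
\end{question}

\begin{figure}[H]
\centering
\adjustbox{max width=\textwidth}{
\begin{tikzcd}[ampersand replacement=\&, row sep=large]
\text{judge wins }sG_\omega(\kappa,\lambda) \arrow[d]
 \& \text{generic $\lambda$-embeddings into }N\subseteq V \arrow[d] \& {}\\
\text{gen.\ $\lambda$-s.c.\ with wa and $\omega_1$-iterability} \arrow[dr]
 \& \text{ultrafilters with amenable norms} \arrow[d] \arrow[r, dashed, no head]
 \& \text{judge wins }G_\omega(\kappa,\lambda,\theta) \\
{} \& \text{gen.\ $\lambda$-s.c.\ with wa for sets} \arrow[r, dashed, no head]
 \& \text{judge wins }G^-_\omega(\kappa,\lambda,\theta)
\end{tikzcd}}
\caption{Implications at length $\omega$, with each condition taken for all $\theta$. Dashed lines are equivalences. No arrow reverses.}
\end{figure}

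\end{document}
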